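\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Sharp rigidity for MUBs and $k$-nets]{Sharp rigidity for mutually unbiased bases and $k$-nets, with a linear bound in prime dimension}
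\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nietert, Szil\'agyi and Weiner showed that for $k\le\sqrt d$, the only projections of normalized trace $1/d$ in the span of a $k$-net of order $d$ over a $C^*$-algebra are its lines. We prove this for all $k<\sqrt d+1$ and $d\geq3$, and describe the exceptions at $k=\sqrt d+1$ for $d>4$. We then remove the order from the statement: a projection of trace less than $\min\{(k-1)^{-2},10^{-4}\}$ in the sum of any $k$ quasi-orthogonal subalgebras lies in one of them. The constant $(k-1)^{-2}$ is sharp.

For the standard mutually unbiased bases in prime dimension $p$, we replace the square root by a linear bound. Rigidity holds for every choice of $k<2p/3$ bases, and for almost every choice of $k\le p-21\sqrt p$ bases. In particular, a vector unbiased to more than $p/3+1$ of the standard bases belongs to one of the others. The corresponding statement for the affine plane over $\F_p$ is false for every $p\geq11$.
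\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setlength{\parskip}{\medskipamount}

\section{Introduction}

Orthonormal bases of $\C^d$ are \textit{mutually unbiased} (MUBs) if all inner products between vectors of different bases have modulus $1/\sqrt d$. There can be at most $d+1$ of them, and \textit{complete} systems of this size exist in prime-power dimensions \cite{ivanovic,wf}. Suppose that we remove $k$ bases from a complete system. Are their elements the only vectors unbiased to what is left? Equivalently, are the projections onto their axes the only rank-one projections in the linear span of these projections? If so, we call the $k$ bases \textit{rigid}. This paper is about how large $k$ can be.

\subsection{Rigidity of combinatorial nets}

The question has a classical counterpart. Take $k$ parallel classes of an affine plane of order $d$. The indicator function of a $d$-point set lies in the span of the indicators of their lines exactly when the set meets every line of the other classes once. Bruck's uniqueness theorem \cite{bruck} implies that for $k<\sqrt d+1$ such a set is a line. Baer subplanes show that this fails at $k=\sqrt d+1$.

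Much more is true in the plane $\F_p^2$ over a prime field. By the theorem of R\'edei and Megyesi \cite{redei}, any $k\le(p+1)/2$ classes are rigid; see \cite{ls,somlai} for other proofs and \cite{bl} for related uncertainty inequalities. The bound is optimal, since the graph of $x\mapsto x^{(p+1)/2}$ determines only $(p+3)/2$ directions. G\'acs \cite{gacs} showed that up to affine equivalence there is no other exception until $k$ is about $2p/3$.

\subsection{Rigidity of mutually unbiased bases}

Nietert, Szil\'agyi and Weiner \cite{nsw} introduced \textit{$k$-nets over a $C^*$-algebra}, which include both combinatorial nets and MUBs. Their main theorem states that a $k$-net of order $d$, completable or not, is rigid when $k\le\sqrt d$. On numerical evidence they expected that Bruck's range could be reached, and they suggested that even this range is not optimal in general. We know of no subsequent improvement of their bound. (The rigidity property studied in \cite{mw} is a different one.)

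At the other end of the range, Haagerup \cite{haagerup} proved that in prime dimension only finitely many rays are unbiased to both the coordinate and the Fourier basis. For $p\geq7$, Bj\"orck's sequences (see \cite{bbw}) give such rays outside the standard complete system, so $p-1$ standard bases are not rigid.

\subsection{Sharp bounds and prime dimensions}

In Section \ref{sec:rigidity} we prove rigidity in the whole of Bruck's range, $k<\sqrt d+1$, for every $d\geq3$ (Theorem \ref{thm:sharp}). For $d=2$ the statement is false. At $k=\sqrt d+1$ and $d>4$, every exceptional projection is given by the same formula as the indicator of a Baer subplane.

Bruck's condition can be read as $\tau(P)<(k-1)^{-2}$, where $\tau(P)=1/d$ is the normalized trace of the projection $P$. Theorem \ref{thm:general} shows that for $k>100$ this inequality is all that matters. The trace of $P$ is otherwise arbitrary, and the parallel classes may be replaced by quasi-orthogonal subalgebras of any dimensions, commutative or not.

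In Section \ref{sec:nice} we show that these bounds are attained, and that excluding square orders cannot gain more than a factor $\sqrt2$ in general. For the standard MUBs in prime dimension, however, Theorem \ref{thm:prime} gives rigidity for all $k<2p/3$. So these bases are strictly more rigid than the plane $\F_p^2$ once $p\geq11$. For almost every choice of the $k$ bases we reach $k=p-O(\sqrt p)$, which is asymptotically the whole range.

The proof of Theorem \ref{thm:prime} is $p$-adic. Reduction at a prime above $p$ is familiar from Chebotar\"ev's theorem \cite{tao}, on which \cite{haagerup} rests, and valuation rings are also applied to unbiased vectors in \cite{sun}. The binary forms that appear below play the role of the power sums in the classical direction problem \cite{ls,gacs}. To go beyond $p/2$ we rescale before reducing, so that the non-commutativity of $M_p(\C)$ survives as the relation $\eta\xi-\xi\eta=1$.

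\section{Quasi-orthogonal subalgebras and $k$-nets}\label{sec:framework}

\subsection{Nets over an algebra}

Throughout, $\fA$ is a finite-dimensional $C^*$-algebra with a faithful tracial state $\tau$. We write $\norm{A}$ for the operator norm, $\norm{A}_2=\tau(A^*A)^{1/2}$ and $A^\circ=A-\tau(A)I$. Projections are self-adjoint, and subalgebras are unital *-subalgebras. Two subalgebras $\cA,\mathcal B$ are \textit{quasi-orthogonal} if $\tau(AB)=\tau(A)\tau(B)$ for all $A\in\cA$ and $B\in\mathcal B$.

\begin{definition}
A \textit{$k$-net of order $d$} over $\fA$ is a family $\cN$ of projections of trace $1/d$, called \textit{lines}, divided into $k$ \textit{parallel classes}, such that each class sums to $I$ and $\tau(QQ')=1/d^2$ for lines $Q,Q'$ of different classes. It is \textit{rigid} if every projection of trace $1/d$ in $\vspan(\cN)$ is a line.
\end{definition}

In \cite{nsw}, $\tau$ is the canonical normalized trace and $\dim\fA=d^2$. Then the nets over a commutative algebra are the combinatorial nets, and the nets over $M_d(\C)$ are the systems of MUBs. Theorems \ref{thm:sharp} and \ref{thm:general} need neither assumption. The parallel classes of a net span pairwise quasi-orthogonal subalgebras.

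\subsection{Conditional expectations}

Let $\cA_1,\dots,\cA_k$ be pairwise quasi-orthogonal. The orthogonal projection $E_j$ of $\fA$ onto $\cA_j$ is a positive, trace-preserving $\cA_j$-bimodule map, and $E_j(A)=\tau(A)I$ for $A\in\cA_l$ with $l\ne j$. Put
\[
 \abs{A}_j=\norm{E_j(A^*A)}^{1/2}.
\]
This is a seminorm, being the supremum of the seminorms $\varphi(E_j(A^*A))^{1/2}$ over the states $\varphi$ of $\cA_j$. It agrees with $\norm{\cdot}_2$ on each $\cA_l$ with $l\neq j$.

For a projection $P\in\sum_j\cA_j$ we use the notation
\[
 t=\tau(P),\qquad c=(k-1)t,\qquad B_j=E_j(P),\qquad \alpha_j=\norm{B_j^\circ}_2 .
\]
Then $0\le B_j\le I$, and the orthogonal decomposition $P^\circ=\sum_jB_j^\circ$ gives
\begin{equation}\label{eq:sums}
 \sum_jB_j=P+cI,\qquad \sum_j\alpha_j^2=t(1-t),\qquad \sum_j\tau(B_j^2)=t(1+c).
\end{equation}

\begin{lemma}\label{lem:gap}
For every $j$,
\[
 \norm{B_j-B_j^2}=\abs{P-B_j}_j^2\le\Big(\sum_{l\ne j}\alpha_l\Big)^2\le(k-1)\,\tau(B_j-B_j^2).
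\]
\end{lemma}

\begin{proof}
We have $E_j((P-B_j)^2)=B_j-B_j^2$ and $P-B_j=\sum_{l\ne j}B_l^\circ$. The first inequality is the triangle inequality for $\abs{\cdot}_j$. The second is Cauchy--Schwarz, because $\sum_{l\ne j}\alpha_l^2=\norm{P-B_j}_2^2=\tau(B_j-B_j^2)$.
\end{proof}

For nets and $t=1/d$, the inequality between the outer terms is a form of the quadratic inequality in the proof of \cite[Lemma 1]{nsw}. There it is combined with estimates of third moments. We shall compare it directly with the second moments in \eqref{eq:sums}.

\section{Two general rigidity theorems}\label{sec:rigidity}

\begin{theorem}\label{thm:sharp}
Let $\cN$ be a $k$-net of order $d\geq3$ over $\fA$. If $k<\sqrt d+1$, then $\cN$ is rigid. If $k=\sqrt d+1$ and $d>4$, then every projection $P\in\vspan(\cN)\setminus\cN$ of trace $1/d$ has the form
\[
 P=\frac{1}{\sqrt d}\,(S_1+\dots+S_k-I),
\]
where $S_j$ is a sum of $\sqrt d$ lines of the $j$th class and $S_jS_l=P$ for $j\neq l$.
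\end{theorem}

\begin{theorem}\label{thm:general}
Let $\cA_1,\dots,\cA_k$, $k\geq 2$, be pairwise quasi-orthogonal subalgebras of $\fA$. If a projection $P\in\cA_1+\dots+\cA_k$ satisfies
\[
 \tau(P)<\min\big\{(k-1)^{-2},\,10^{-4}\big\},
\]
then $P\in\cA_j$ for some $j$.
\end{theorem}

\begin{corollary}\label{cor:completion}
Let $\dim\fA=d^2$ with $d\geq3$, and let $k<\sqrt d+1$. A $(d+1-k)$-net $\cN$ of order $d$ over $\fA$ has at most one completion to a $(d+1)$-net. If it has one, the added lines are exactly the projections $P$ with $\tau(PQ)=1/d^2$ for all $Q\in\cN$.
\end{corollary}

The order $d=2$ has to be excluded, since two real MUBs of $\C^2$ span all real rank-one projections. This example also shows that $\tau(P)<(k-1)^{-2}$ alone does not suffice in Theorem \ref{thm:general} when $k=2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The case $k=1$ is trivial. Suppose that $2\le k\le\sqrt d+1$, that $(d,k)\ne(4,3)$, and that $P\in\vspan(\cN)\setminus\cN$ is a projection of trace $1/d$. Then $c=(k-1)/d\le1/3$, unless $(d,k)=(5,3)$.

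Fix $j$ and write $B_j=\sum_i\lambda_iQ_i$ in terms of the lines of the $j$th class. The $\lambda_i$ are non-negative and sum to $1$. Put $\lambda=\max_i\lambda_i$ and $s=s_j=\sum_i\lambda_i^2$. Since $P\neq B_j$, we have $1-s=d\norm{P-B_j}_2^2>0$, and so $s\le\lambda<1$. Lemma \ref{lem:gap} reads
\begin{equation}\label{eq:key}
 \lambda(1-\lambda)\le c(1-s).
\end{equation}

We claim that $\lambda\le1-c$. If $c\le1/3$, we insert $s\geq\lambda^2$ in \eqref{eq:key} and obtain $\lambda\le c/(1-c)\le1/2$. If $(d,k)=(5,3)$, we insert $s\geq\lambda^2+(1-\lambda)^2/4$ and obtain $\lambda\le(3+5\lambda)/10$, that is, $\lambda\le3/5=1-c$.

If $s>c$, then $c<\lambda\le1-c$, whence $\lambda(1-\lambda)\geq c(1-c)>c(1-s)$. This contradicts \eqref{eq:key}. Thus $s_j\le c$ for every $j$, and \eqref{eq:sums} gives
\[
 1+c=\sum_js_j\le kc .
\]
This says that $d\le(k-1)^2$, which proves the first assertion.

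If $d=(k-1)^2$, then every $s_j$ equals $c=1/\sqrt d\le1/3$. As $c\le\lambda\le1/2$, inequality \eqref{eq:key} forces $\lambda=c=s$. Hence every non-zero $\lambda_i$ equals $c$, and $B_j=cS_j$ for a sum $S_j$ of $\sqrt d$ lines. The formula for $P$ is now \eqref{eq:sums}. Finally, $\tau(PS_j)=\tau(B_jS_j)=\tau(P)$ shows that $P\le S_j$. The projections $S_j-P$ are mutually orthogonal because $\tau((S_j-P)(S_l-P))=1/d-1/d=0$.
\end{proof}

For arbitrary traces, $B_j$ may have eigenvalues close to $1$. We show that the corresponding spectral projections nearly add up to $P$, and then that the error is at most a fraction of itself.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Adjoining copies of $\C I$ to the list, we may assume that $n:=k-1\geq100$. Then
\[
 nc<1,\qquad c<1/100,\qquad c^2\le t\le c/100,\qquad k\le1.01n .
\]
Let $Q_j$ be the spectral projection of $B_j$ for $(\frac12,1]$, and put
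\begin{gather*}
 T=\sum_jQ_j,\qquad D_j=B_j-Q_j,\qquad D=P-T=\sum_jD_j-cI,\\
 q_j=\tau(Q_j),\qquad q=\tau(T),\qquad \beta_j=\norm{D_j},\qquad\beta=\max_j\beta_j,\\
 \Delta=\tau(D^2),\qquad \varepsilon=\sum_j\tau(Q_j(I-B_j)),\qquad\Theta=\sum_{j\ne l}q_jq_l .
\end{gather*}
Since $\tau(PT)=q-\varepsilon$ and $\tau(T^2)=q+\Theta$, we have
\begin{equation}\label{eq:Delta}
 \Delta+(q-t)=2\varepsilon+\Theta .
\end{equation}

\textit{Step 1: $q\geq t$.} We have $\beta_j\le1/2$ and $\beta_j(1-\beta_j)=\norm{B_j-B_j^2}$. Lemma \ref{lem:gap} and Lemma \ref{lem:numerical} (see Appendix) give $\sum_j\beta_j<1+c$, so all eigenvalues of $D$ are less than $1$. On the projection $P\wedge(I-\supp T)$, where $\supp$ denotes the support projection, $D$ acts as the identity. This projection is therefore zero, and $t\le\tau(\supp T)\le q$.

\textit{Step 2: $T$ is close to $P$ in norm.} Lemma \ref{lem:gap} gives $\beta(1-\beta)\le c$, so $\beta\le1.02c$. From $(1-\beta)Q_j\le B_j$, $(1-\beta)^2Q_j\le B_j^2$ and \eqref{eq:sums} we get
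\[
 \norm{T}\le1.03,\qquad q\le1.04t .
\]
By \eqref{eq:Delta} and Step 1, $n\Delta\le nq(2\beta+q)\le2.2c^2\le2.2t$. Let $Y_j=D-E_j(D)=\sum_{l\ne j}D_l^\circ$. As in Lemma \ref{lem:gap},
\begin{equation}\label{eq:Y}
 \abs{Y_j}_j^2\le n\sum_{l\neq j}\norm{D_l^\circ}_2^2\le n\Delta .
\end{equation}
Now $P-B_j=Y_j+(T-Q_j)^\circ$, and
\[
 \abs{(T-Q_j)^\circ}_j^2\le\norm{E_j((T-Q_j)^2)}\le\norm{T}\,(q-q_j)\le1.08t .
\]
Thus $\beta(1-\beta)\le(\sqrt{2.2}+\sqrt{1.08})^2t$, which improves our estimate to $\beta\le6.5t$. Since $-\beta T-cI\le D\le k\beta I$, it follows that
\[
 P-8cI\le T\le P+1.1cI .
\]
Let $R$ be the spectral projection of $T$ for $[\frac12,\infty)$. The min-max principle, applied in each simple summand of $\fA$, gives
\begin{equation}\label{eq:R}
 \tau(R)=t,\qquad T\geq0.92R,\qquad \norm{T(I-R)}\le1.1c .
\end{equation}

\textit{Step 3: all errors are controlled by $\Delta$.} We use a comparison of positive and negative parts in the manner of Ando and Lin \cite{al}. Equip $M_k(\fA)$ with the trace $\Tr\otimes\tau$, and consider
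\[
 \Gamma=(Q_jQ_l)_{j,l},\qquad \Pi=\operatorname{diag}(Q_1,\dots,Q_k),\qquad H=\Gamma-\Pi=H_+-H_- .
\]
Then $\Gamma=\Pi\Gamma\Pi$, the trace of $\Pi$ is $q$, and $\norm{H}_2^2=\Theta$. If $C$ is the row $(Q_1,\dots,Q_k)$, then $\Gamma=C^*C$ and $T=CC^*$. So $\Gamma$ and $T$ have the same non-zero eigenvalues, with spectral projections of equal trace. As $T-I\le-D$, we obtain
\[
 \norm{H_+}_2^2=\norm{(T-I)_+}_2^2\le\Delta,\qquad \norm{H_-}_2^2\geq(1-1.1c)^2(q-t),
\]
the latter by \eqref{eq:R}. A positive block matrix $A$ satisfies $\norm{A_{jl}}_2^2\le\norm{A_{jj}}_2\norm{A_{ll}}_2$, and hence $\norm{A}_2^2\le k\sum_j\norm{A_{jj}}_2^2$. The diagonal blocks of $H$ vanish, so those of $H_+$ and $H_-$ agree, and $\norm{H_-}_2^2\le k\Delta$. Together with \eqref{eq:Delta}, this yields
\begin{equation}\label{eq:errors}
 \Theta\le1.02n\Delta,\qquad q-t\le1.04n\Delta,\qquad\varepsilon+\Theta\le1.04n\Delta .
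\end{equation}

\textit{Step 4: $\Delta=0$.} We have $E_j(D^2)=E_j(D)^2+E_j(Y_j^2)$. The operator
\[
 -Q_jE_j(D)=Q_j(I-B_j)+(q-q_j)Q_j
\]
is positive and has norm at most $\beta+q\le8t$. The traces of these operators sum to $\varepsilon+\Theta$. By \eqref{eq:Y} and \eqref{eq:errors},
\[
 \tau(TD^2)=\sum_j\tau(Q_jE_j(D^2))\le8t(\varepsilon+\Theta)+qn\Delta\le10c\Delta .
\]
Hence $\norm{DR}_2^2\le11c\Delta$ by \eqref{eq:R}. Since $\tau(R)=\tau(P)$ and $(I-P)T=-(I-P)D$, we also get
\[
 \tau(P(I-R))=\norm{(I-P)R}_2^2\le0.92^{-2}\norm{DR}_2^2\le13c\Delta .
\]
The support of $T(I-R)$ has trace at most $q-t$, so $\norm{T(I-R)}_2^2\le(1.1c)^2(q-t)\le2c\Delta$. As $\tau(PT(I-R))\geq0$, we conclude that
\begin{align*}
 \Delta&=\norm{DR}_2^2+\norm{D(I-R)}_2^2\\
 &\le\norm{DR}_2^2+\tau(P(I-R))+\norm{T(I-R)}_2^2\le26c\Delta .
\end{align*}
Thus $\Delta=0$, and $\Theta=0$ by \eqref{eq:errors}. So $P=T$ and at most one $Q_j$ is non-zero.
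\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:completion}]
The traceless parts of the $d+1$ subalgebras of a completion are orthogonal and have dimension $d-1$ each, so together with $I$ they span $\fA$. The condition on $P$ says that $\tau(P)=1/d$ and that $P^\circ$ is orthogonal to $\cN$. Hence $P$ lies in the span of the $k$ added classes, and Theorem \ref{thm:sharp} applies.
\end{proof}

\section{Nice mutually unbiased bases and prime dimensions}\label{sec:nice}

\subsection{Nice MUBs and sharpness}

We recall the standard construction \cite{bbrv}. Let $G$ be a symplectic $\F_p$-space with $d^2$ elements. The Weyl operators $U_g$, $g\in G$, form an orthonormal basis of $M_d(\C)$ consisting of unitaries. The product $U_gU_h$ is a multiple of $U_{g+h}$, and $U_g,U_h$ commute exactly when $g\perp h$. For an isotropic subspace $L$, the algebra $\cA_L=\vspan\{U_g\mid g\in L\}$ is commutative. Its minimal projections have trace $1/|L|$ and involve every $U_g$ with $g\in L$.

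Pairwise complementary isotropic subspaces $L_1,\dots,L_k$ of order $d$ thus give $k$ MUBs. If an isotropic subspace $L$ is covered by the $L_j$ but contained in none of them, then its minimal projections lie in $\sum_j\cA_{L_j}$ and in no single summand. Using the characters of $G$ in place of the $U_g$, one gets combinatorial nets with the same property.

The first example is the usual subplane construction; for $d=p^2$, compare \cite[Example 2]{nsw}.

\begin{example}\label{ex:subplane}
Let $q$ be a prime power and $d=q^e$ with $e\geq2$. Give $G=\F_d^2$ the form $\Tr_{\F_d/\F_p}(xy'-x'y)$, and choose $\gamma\in\F_d^*$ with $\Tr_{\F_d/\F_q}(\gamma)=0$. Then $L=\F_q\times\gamma\F_q$ is isotropic, and it is covered by the $k=q+1$ one-dimensional $\F_d$-subspaces with slopes in $\gamma\F_q\cup\{\infty\}$. We obtain a projection of trace exactly $(k-1)^{-2}$ that lies in no single class. So Theorem \ref{thm:general} is sharp whenever $k-1\geq100$ is a prime power, even for MUBs of arbitrarily large dimension. The case $e=2$ shows that Theorem \ref{thm:sharp} is sharp for every square prime power.
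\end{example}

\begin{example}\label{ex:odd}
Let $d=2^{2e+1}$ with $e\geq1$. Let $E=\F_{2^{e+1}}$, let $A\subset E$ be the kernel of the trace to $\F_2$, and fix $\gamma\in E\setminus A$. On $W=A\oplus E$ consider the symmetric forms
\[
 b_s\big((a,x),(a',x')\big)=\Tr\big(s(ax'+a'x)+\gamma s^2xx'\big),\qquad s\in E,
\]
which depend additively on $s$. If $s\ne0$ and $(a,x)$ is in the radical of $b_s$, then $sx\in\F_2$ and $a=\gamma sx$, which forces $a=x=0$. Hence the graphs of the maps $b_s\colon W\to W^*$ and the subspace $0\oplus W^*$ are pairwise complementary isotropic subspaces of $G=W\oplus W^*$.

Let $A^\perp\subset W^*$ be the annihilator of the first summand $A$ of $W$. For $a\ne0$, the functional $b_s((a,0),\cdot)$ runs through $A^\perp$ as $s$ varies. Our subspaces therefore cover the isotropic subspace $L=A\oplus A^\perp$, which has order $d$ and is not one of them. This gives $\sqrt{2d}+1$ MUBs that are not rigid, in infinitely many non-square dimensions.
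\end{example}

\subsection{A rigidity theorem in prime dimension}

Let $p\geq5$ be a prime and $\omega=e^{2\pi i/p}$. Let $\fA$ be either $M_p(\C)$ or the algebra of functions on $\F_p^2$. It is generated by unitaries $X,Z$ of order $p$, with $ZX=\omega XZ$ in the first case and $ZX=XZ$ in the second. Put $U_{(a,b)}=X^aZ^b$. We call the one-dimensional subspaces of a plane \textit{directions}. The algebras $\cA_L$ of the $p+1$ directions $L\subset\F_p^2$ define the \textit{standard} complete net over $\fA$.

\begin{theorem}\label{thm:prime}
Let $\cN$ consist of $k$ classes of the standard net, and let $m=p+1-k$ be the number of omitted classes.
\begin{enumerate}[(i)]
 \item If $\fA=M_p(\C)$ and $k<2p/3$, then $\cN$ is rigid.
 \item For either algebra, if $m\geq20\sqrt p$, then the proportion of the $\binom{p+1}{k}$ choices of $\cN$ that are not rigid is at most $2^{10\sqrt p-m/2}$.
\end{enumerate}
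\end{theorem}

\begin{corollary}
A unit vector of $\C^p$ that is unbiased to more than $p/3+1$ of the standard MUBs is, up to a phase, an element of one of the others.
\end{corollary}

The corollary follows from (i) in the same way as Corollary \ref{cor:completion} follows from Theorem \ref{thm:sharp}.

For the proof, fix an extension $\abs{\cdot}_p$ of the $p$-adic absolute value to $\C$. Let $\cO$ be its valuation ring and $K$ its residue field, which is algebraically closed of characteristic $p$. From now on a bar denotes reduction from $\cO$ to $K$. Recall that $\abs{\omega-1}_p^{p-1}=\abs{p}_p$; in particular $\bar\omega=1$. For $f\in K[x,y]$, let $f_n$ be its homogeneous part of degree $n$, and let $\cD(f)$ be the span of $f$ and its partial derivatives of all orders.

Assume that $m\geq3$ and that $P\in\vspan(\cN)\setminus\cN$ is a projection of trace $1/p$. Let $\mu$ be a non-zero multiple of the functional $A\mapsto\tau(PA)$. Since $\dim\fA P=p$, it has the following properties.
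\begin{enumerate}[(a)]
 \item The bilinear form $(A,B)\mapsto\mu(AB)$ has rank at most $p$.
 \item $\mu(U_g)=0$ for every $g\neq0$ in an omitted direction.
\end{enumerate}
Property (a) is expressed by the vanishing of minors, so it survives reduction.

\begin{proposition}\label{prop:first}
Normalize $\mu$ by $\max_g\abs{\mu(U_g)}_p=1$, and let $f\in K[x,y]$ be the polynomial of degree less than $p$ in each variable with $f(g)=\overline{\mu(U_g)}$ for $g\in\F_p^2$. Then $\deg f\le p-2$. The leading form $F$ of $f$ vanishes on all omitted directions, and $\dim\cD(F)\le p$.
\end{proposition}

\begin{proof}
The matrix $(\mu(U_gU_h))_{g,h}$ reduces to $(f(g+h))_{g,h}$, so the translates of $f$ span a space of dimension at most $p$. By Taylor's formula this space is $\cD(f)$. Thus $\dim\cD(F)\le\dim\cD(f)\le p$, and $\deg f\le p-1$ by Lemma \ref{lem:top} (see Appendix). If $g\ne0$ lies in an omitted direction, then (b) gives $f(sg)=f(0)(1-s^{p-1})$ as polynomials in $s$. Therefore
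\begin{equation}\label{eq:omitted}
 f_n(g)=0\quad(1\le n\le p-2),\qquad f_{p-1}(g)=-f(0).
\end{equation}
It remains to exclude $\deg f=p-1$.

In that case Lemma \ref{lem:top} gives $f=f(0)+\ell^{p-1}$ for a non-zero linear form $\ell$. Take non-zero $g_1,g_2$ in two different omitted directions. By \eqref{eq:omitted}, $f(0)\neq0$ and $\ell(g_1)/\ell(g_2)\in\F_p^*$. So $\ell$ is a multiple of a form over $\F_p$, and after rescaling $\mu$, the function $f$ is the indicator of a direction $L$. This direction is not omitted.

Choose $z\in L\setminus\{0\}$ and $w\notin L$. The columns of $(\mu(U_gU_h))$ with $h\in\F_pw$ have linearly independent reductions. By (a), they span the column space, so
\begin{equation}\label{eq:column}
 \mu(U_gU_z)=\sum_{i\in\F_p}c_i\,\mu(U_gU_{iw})\qquad\text{for all }g .
\end{equation}
The same independence shows that all $c_i$ lie in $\cO$, with $\bar c_0=1$ and $\bar c_i=0$ for $i\ne0$.

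Among the numbers $c_i$ with $i\ne0$ and $\mu(U_g)$ with $g\notin L$, let $\delta$ have the largest absolute value. Then $\abs{\delta}_p<1$, and $\delta\ne0$ because $P\notin\cA_L$. Put $\psi(g)=\overline{\mu(U_g)/\delta}$ for $g\notin L$. For $i\ne0$ and $g\in L-iw$, dividing \eqref{eq:column} by $\delta$ and reducing gives
\[
 \psi(g+z)=\psi(g)+\overline{c_i/\delta}.
\]
Thus $\psi$ is an affine function on each coset other than $L$. The omitted directions meet such a coset in $m\geq2$ distinct zeros of $\psi$. Hence $\psi=0$ and $\overline{c_i/\delta}=0$ for all $i\neq0$, contrary to the choice of $\delta$.
\end{proof}

By Lemma \ref{lem:forms}, the form $F$ satisfies $2m\le2\deg F\le p$. So we already have rigidity for $k\le(p+1)/2$ over both algebras; in the commutative case this is the theorem of R\'edei and Megyesi.

\begin{proof}[Proof of Theorem \ref{thm:prime}(ii)]
If $\cN$ is not rigid, then by Proposition \ref{prop:first} the omitted directions are zeros of a non-zero form $F$ of degree less than $p$ with $\dim\cD(F)\le p$. Lemma \ref{lem:count} bounds the proportion of such sets of directions.
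\end{proof}

\subsection{Reduction to the Weyl algebra}

Now let $\fA=M_p(\C)$, and put $\rho_0=\abs{\omega-1}_p^{1/2}$. For $\varpi\in\C$ with $\rho_0\le\abs{\varpi}_p<1$, define
\[
 \xi=\frac{X-I}{\varpi},\qquad\eta=\frac{Z-I}{\varpi},\qquad\Lambda=\bigoplus_{0\le i,j<p}\cO\,\xi^i\eta^j .
\]
We have
\[
 \eta\xi-\xi\eta=\frac{\omega-1}{\varpi^2}(I+\varpi\xi)(I+\varpi\eta),\qquad
 \xi^p=-\sum_{i=1}^{p-1}\binom pi\varpi^{i-p}\xi^i,
\]
and likewise for $\eta^p$. The coefficients in the last sum have absolute value at most $\abs{p}_p^{1/2}$. Hence $\Lambda$ is a ring, and in its reduction $\bar\Lambda$ we have $\xi^p=\eta^p=0$. The commutator $\eta\xi-\xi\eta$ reduces to $0$ if $\abs{\varpi}_p>\rho_0$, and to $1$ if $\varpi^2=\omega-1$.

Rescale $\mu$ so that $\mu(\Lambda)=\cO$. It induces a non-zero functional $\bar\mu$ on $\bar\Lambda$, and we define binary forms
\[
 F_n(x,y)=\bar\mu\big((x\xi+y\eta)^n\big).
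\]
Let $g=(a,b)\ne0$ lie in an omitted direction. The element $A=(U_g-I)/\varpi$ of $\Lambda$ reduces to $a\xi+b\eta$, and $\mu(A^n)=(-\varpi)^{-n}\mu(I)$ for $0\le n\le p-1$ by (b). This number lies in $\cO$ for $n=p-1$, so it reduces to zero for smaller $n$. Thus
\begin{equation}\label{eq:vanish}
 F_0,F_1,\dots,F_{p-2}\ \text{ vanish on the $m$ omitted directions.}
\end{equation}

\begin{proposition}\label{prop:second}
If $\varpi^2=\omega-1$, then $\bar\mu(\xi^i\eta^j)\ne0$ for some $i+j\le p-2$.
\end{proposition}

\begin{proof}
Let $\nu_n$ be the maximum of $\abs{\mu((X-I)^i(Z-I)^j)}_p$ over $0\le i,j<p$ with $i+j=n$, and put
\[
 \phi_-(\rho)=\max_{n\le p-2}\nu_n\rho^{-n},\qquad\phi_+(\rho)=\max_{n\geq p-1}\nu_n\rho^{-n}.
\]
We must show that $\phi_-(\rho_0)\geq\phi_+(\rho_0)$. In the normalization of Proposition \ref{prop:first}, the numbers $\mu((X-I)^i(Z-I)^j)$ reduce to the iterated differences of $f$ at the origin. Since $f\ne0$ and $\deg f\le p-2$, we have $\phi_-(1)>\phi_+(1)$.

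If the claim fails, then $\phi_-(\rho)=\phi_+(\rho)$ for some $\rho\in(\rho_0,1)$. A positive integer power of $\rho$ is a quotient $\nu_n/\nu_{n'}$, so $\rho$ is the absolute value of a complex number. Use this number as $\varpi$. Then $\bar\Lambda=K[\xi,\eta]/(\xi^p,\eta^p)$, and by (a) the polynomial
\[
 \tilde f=\sum_{0\le i,j<p}\bar\mu(\xi^i\eta^j)\frac{x^iy^j}{i!\,j!}
\]
satisfies $\dim\cD(\tilde f)\le p$. By the choice of $\rho$, it has degree at least $p-1$ and also a non-zero part of degree at most $p-2$. But $\tilde f_n=F_n/n!$ for $n<p$, so \eqref{eq:vanish} and Lemma \ref{lem:top} give $\tilde f_0=\dots=\tilde f_{p-2}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}(i)]
The hypothesis means that $3m\geq p+4$; in particular $m\geq3$. Suppose that $\cN$ is not rigid, take $\varpi^2=\omega-1$, and work in $\bar\Lambda$, where $\eta\xi-\xi\eta=1$. Interchanging adjacent letters $\xi,\eta$ in a word changes it by a word with one letter fewer of each kind. Call a word \textit{mixed} if it contains both letters. We shall find a repeated eigenvalue of $\theta=\xi\eta$ on a module where its eigenvalues must be simple.

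\textit{Step 1: the module.} Let $V$ be the quotient of $\bar\Lambda$ by the left ideal $\{B\mid\bar\mu(\bar\Lambda B)=0\}$. Let $u\in V$ be the class of $1$, and let $v$ be the functional on $V$ with $v(Au)=\bar\mu(A)$. By (a), $0<\dim V\le p$. Taking the trace of $\eta\xi-\xi\eta=1$ shows that every submodule has dimension divisible by $p$. So $V$ is simple of dimension $p$.

Below we replace $\xi,\eta$ by other generators with $\eta\xi-\xi\eta=1$. For any such pair we have $\theta\xi=\xi(\theta+1)$ and $\theta\eta=\eta(\theta-1)$, and the central elements $\xi^p,\eta^p$ act on $V$ as scalars. If $e\ne0$ and $\theta e=\lambda e$, then $V$ is spanned by the vectors $\xi^i\eta^je$ with $0\le i,j<p$, on which $\theta$ acts by $\lambda+i-j$. Moreover, $\xi^i\eta^i$ is a polynomial in $\theta$. Hence $\theta$ is diagonalizable on $V$, and all its eigenvalues are simple.

\textit{Step 2: the first non-zero form.} Let $N$ be the least length of a word on which $\bar\mu$ does not vanish. By Proposition \ref{prop:second}, $N\le p-2$. On words of length $N$ or $N+1$, the value of $\bar\mu$ does not depend on the order of the letters. In particular $F:=F_N\ne0$, and $N\geq m$ by \eqref{eq:vanish}.

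Let $V_j$ be the span of the vectors $Wu$, where $W$ is a word of length at most $j$. Then $v(V_{N-1})=0$, and $\bigoplus_jV_j/V_{j-1}$ is the quotient of the polynomial ring $K[\xi,\eta]$ by a homogeneous ideal $J$. Put $h(j)=\dim V_j/V_{j-1}$. If $A\in J$ is homogeneous of degree $j\le N$, then $Au\in V_{j-1}$, so $\bar\mu(WA)=0$ for all words $W$ of length $N-j$. This says that $A(\partial_x,\partial_y)F=0$. In the notation of Lemma \ref{lem:forms}, we thus have $h\geq h_F$, and so $p=\sum_jh(j)\geq2N$. As $p$ is odd and $3N\geq p+4$, we get $N\geq5$ and $N+2\le p-2$.

Put $n=N-2\geq3$. If $h(n)\geq3$, then $h(j)\geq3$ for $2\le j\le n$ by Lemma \ref{lem:forms}(i). Since $h(1),h(N-1)\geq2$ and $h(0),h(N)\geq1$, this gives $p\geq3N-3$, which is false. Hence $h(n)=h_F(n)=2$, and by Lemma \ref{lem:forms}(ii), $F$ is annihilated by an operator of order two. That operator is not a square, for otherwise $F$ would vanish on at most two directions. After a linear substitution of determinant one in $\xi,\eta$, we may therefore assume that
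\[
 F=\gamma_1x^N+\gamma_2y^N,\qquad\gamma_1\gamma_2\ne0 .
\]
Now \eqref{eq:vanish} holds on $m$ distinct directions of $K^2$. The functional $\bar\mu$ vanishes on mixed words of length $N$. Since $h(n)=h_F(n)$, the ideal $J$ contains all mixed monomials of degree $n$, and hence those of higher degree. Consequently,
\begin{equation}\label{eq:drop}
 \theta V_j\subset V_{j+1}\qquad(j\geq n-2).
\end{equation}

\textit{Step 3: the form $F_{N+1}$.} Consider a word of length $N+1$ containing each letter at least twice. Under $\bar\mu$ it has the same value as $\theta^2W$ for a word $W$ of length $n-1$. This value is zero, since $\theta^2Wu\in V_{N-1}$ by \eqref{eq:drop}. Thus
\[
 F_{N+1}=\gamma_1x^N\ell_1+\gamma_2y^N\ell_2
\]
with linear forms $\ell_1,\ell_2$. At the non-zero points of our $m$ directions we have $\gamma_1x^N=-\gamma_2y^N\ne0$, so $\ell_1=\ell_2$ there, and hence identically. Subtract scalars from $\xi$ and $\eta$ so that $x\xi+y\eta$ decreases by $\ell_1/(N+1)$. This preserves $F$, the spaces $V_j$, the ideal $J$, \eqref{eq:vanish} and \eqref{eq:drop}, and it makes $F_{N+1}=0$. So $\bar\mu$ now vanishes on all words of length $N+1$.

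We claim that $V_{n-1}$ and $V_n$ are invariant under $\theta$. Let $j\in\{n-1,n\}$. By \eqref{eq:drop}, $\theta V_{j-1}\subset V_j$, and for a word $W$ of length $j$,
\[
 \theta Wu\equiv a\,\xi^{j+1}u+b\,\eta^{j+1}u\pmod{V_j}
\]
with $a,b\in K$. Applying $\xi^{N-j-1}$ and then $v$ gives $0=a\gamma_1$. In the same way $b=0$, which proves the claim.

The classes of $\xi^nu$ and $\eta^nu$ form a basis of $V_n/V_{n-1}$. They are eigenvectors of $\theta$, because
\[
 \theta\xi^nu=\xi(\theta+1)\xi^{n-1}u\in\xi V_{n-1}\subset K\xi^nu+V_{n-1},
\]
and similarly for $\eta^nu$. Write their eigenvalues as $\lambda_1+n$ and $\lambda_2-n$. Then
\begin{equation}\label{eq:lambda}
\begin{split}
 \bar\mu(\xi^N\theta)&=v\big(\xi^2(\theta-n)\xi^nu\big)=\lambda_1\gamma_1,\\
 \bar\mu(\eta^N\theta)&=v\big(\eta^2(\theta+n)\eta^nu\big)=\lambda_2\gamma_2 .
\end{split}
\end{equation}

\textit{Step 4: the form $F_{N+2}$.} A word of length $N+2$ containing each letter at least twice differs from some $\theta^2W$, with $W$ of length $n$, by a combination of mixed words of length $N$. Since $\theta^2Wu\in V_n$, the functional $\bar\mu$ vanishes on it. Thus
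\[
 F_{N+2}=\gamma_1x^{N+1}\ell_3+\gamma_2y^{N+1}\ell_4
\]
with linear forms $\ell_3,\ell_4$. By \eqref{eq:vanish}, the quadratic form $x\ell_3-y\ell_4$ vanishes on $m\geq3$ directions, so it is zero. In particular, the coefficient of $y$ in $\ell_3$ equals that of $x$ in $\ell_4$. To compute these coefficients, we sum the identities
\[
 \xi^{N+1-j}\eta\,\xi^j=\xi^N(\theta+j),\qquad\eta^{N+1-j}\xi\,\eta^j=\eta^N(\theta+1-j)
\]
over $0\le j\le N+1$ and use \eqref{eq:lambda}. After division by $N+2$ we obtain $\lambda_1+\frac{N+1}2=\lambda_2+1-\frac{N+1}2$, that is,
\[
 \lambda_1+n=\lambda_2-2 .
\]

So $\lambda_2-2$ is an eigenvalue of $\theta$ on $V_n/V_{n-1}$. On the other hand, $\eta^nu$ has a non-zero component in the eigenspace of $\lambda_2-n$. As $\eta$ lowers eigenvalues by one, $\eta^2u$ has a non-zero component in the eigenspace of $\lambda_2-2$. But $\eta^2u$ lies in the invariant subspace $V_{n-1}$, so $\lambda_2-2$ is an eigenvalue of $\theta$ there too. This contradicts Step 1.
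\end{proof}

Three questions remain open. We do not know the exact threshold for the standard MUBs in prime dimension, and in particular whether \textit{every} choice of $k=(1-o(1))p$ of them is rigid. We do not know whether the constant $10^{-4}$ can be dropped from Theorem \ref{thm:general} for $3\le k\le100$. Finally, our results concern the uniqueness of completions. They do not settle the existence question raised in \cite{nsw}, which was answered in \cite{weiner} when a single basis is missing.

\appendix
\section*{Appendix}

The first lemma is used in the proof of Theorem \ref{thm:general}.

\begin{lemma}\label{lem:numerical}
Let $n=k-1\geq100$, $0\le t<n^{-2}$ and $c=nt$. Suppose that the numbers $\alpha_j\geq0$ and $\beta_j\in[0,\frac12]$, $1\le j\le k$, satisfy
\[
 \sum_j\alpha_j^2=t(1-t),\qquad\beta_j(1-\beta_j)\le\Big(\sum_{l\ne j}\alpha_l\Big)^2 .
\]
Then $\sum_j\beta_j<1+c$.
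\end{lemma}

\begin{proof}
Put $\phi(y)=\frac12(1-\sqrt{1-4y})$ and $x_j=\sum_{l\ne j}\alpha_l$. Then $x_j^2\le c<1/100$ and $\beta_j\le\phi(x_j^2)$. Let $\alpha$ be the mean of the $\alpha_j$, and let $w=\sum_j(\alpha_j-\alpha)^2$. The $x_j$ have mean $x_0=n\alpha$ and satisfy $\sum_j(x_j-x_0)^2=w$. Moreover,
\[
 x_0^2=y_0-n^2w/k,\qquad\text{where }y_0=n^2t(1-t)/k .
\]
The second derivative of $\phi(x^2)$ is $2(1-4x^2)^{-3/2}\le4$ on $[0,\frac1{10}]$, and $\phi'\geq1$. Hence
\[
 \sum_j\beta_j\le k\phi(x_0^2)+2w\le k\phi(y_0)-n^2w+2w\le k\phi(y_0).
\]
With $\sigma=(1+c)/k$ we have $c<\sigma<1/2$ and $y_0=c(1-\sigma)<\sigma(1-\sigma)$. Thus $\phi(y_0)<\sigma$.
\end{proof}

The other three lemmas concern polynomials over $K$ and are used for Theorem \ref{thm:prime}. The first of them is the classical apolarity theory of binary forms.

\begin{lemma}\label{lem:forms}
\begin{enumerate}[(i)]
\item Let $J$ be a non-zero proper homogeneous ideal of a polynomial ring in two variables, let $r$ be the least degree occurring in $J$, and let $h(j)$ be the codimension of its part $J_j$ of degree $j$. Then $h(j)=j+1$ for $j<r$, and $h$ is non-increasing from $r-1$ on.
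\item Let $F\ne0$ be a form of degree $N<p$ vanishing on at least two directions. Let $r$ and $h_F$ be as in (i) for the ideal of operators in $K[\partial_x,\partial_y]$ that annihilate $F$. Then $2\le r\le N/2+1$,
\[
 h_F(j)=\min\{j+1,\,r,\,N+1-j\}\qquad(0\le j\le N),
\]
and $\dim\cD(F)=r(N+2-r)\geq\max\{2N,\ rN/2,\ r^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J_j\ne0$, its products with the two variables are different subspaces of $J_{j+1}$. So $\dim J_{j+1}>\dim J_j$, which gives (i).

In (ii), $h_F(j)$ is the rank of the pairing $(A,B)\mapsto ABF$ between operators of orders $j$ and $N-j$, because $N<p$. Hence $h_F(j)=h_F(N-j)$. In particular, $r=h_F(r-1)=h_F(N-r+1)\le N-r+2$, and the formula for $h_F$ follows from (i). If $r=1$, then $F$ is a power of a linear form, which is excluded. Finally, $\dim\cD(F)=\sum_jh_F(j)$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $f\ne0$ have degree less than $p$ in each variable, and let $\dim\cD(f)\le p$. Then $\deg f\le p-1$. If equality holds and $f_1,\dots,f_{p-2}$ vanish on three directions, then $f=f_0+\ell^{p-1}$ for a linear form $\ell$.
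\end{lemma}

\begin{proof}
If $x^iy^j$ occurs in the leading form, then differentiating $i$ times in $x$ and $j$ times in $y$ produces elements of $\cD(f)$ of all degrees from $\deg f$ down to $0$. Thus $\deg f\le p-1$.

In the case of equality these elements form a basis, so elements of $\cD(f)$ of equal degree have proportional leading forms. The two first derivatives of $f_{p-1}$ are then linearly dependent, and $f_{p-1}=\ell^{p-1}$. It follows that the leading form of every non-zero element of $\cD(f)$ is a multiple of a power of $\ell$.

Suppose that $f_n\ne0$ for some $1\le n\le p-2$, and take the largest such $n$. Let $\partial$ be the derivative along $\ker\ell$. Then $\partial f_n$ is either zero or the leading form of $\partial f$, so it is a multiple of $\ell^{n-1}$. Hence $\ell^{n-1}$ divides $f_n$, and $f_n$ vanishes on at most two directions, a contradiction.
\end{proof}

For the last lemma we use a bound of Heintz, of which \cite{rbg} proves a sharper form. Over any field, $s$ polynomials of degree at most $N$ in $n$ variables have at most $(1+sN)^n$ zero-patterns. Here the \textit{zero-pattern} at a point is the set of those polynomials that vanish there.

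\begin{lemma}\label{lem:count}
Let $20\sqrt p\le m\le p+1$. Among the sets of $m$ directions of $\F_p^2$, those on which some non-zero form $F$ with $\deg F<p$ and $\dim\cD(F)\le p$ vanishes make up a proportion of at most $2^{10\sqrt p-m/2}$.
\end{lemma}

\begin{proof}
Let $N$ and $r$ be as in Lemma \ref{lem:forms}(ii). Then $2\le r\le\sqrt p$ and $N/p\le\min\{1/2,2/r\}\le r^{-1/2}$. The zero set of $F$ consists of at most $N$ directions, so it contains a proportion of at most $(N/p)^m\le r^{-m/2}$ of all $m$-sets.

Write $F=\sum_i\binom Nia_ix^{N-i}y^i$. An annihilating operator of order $r$ gives, for some $0\le e\le r$, a recurrence
\[
 a_{i+e}=\sum_{j<e}b_ja_{i+j}\qquad(0\le i\le N-r).
\]
Thus all $a_i$ are polynomials of degree at most $N$ in at most $2r$ parameters, namely the $b_j$ and the $r$ coefficients that the recurrence leaves free. The same holds for the values of $F$ at representatives of the $p+1$ directions. For fixed $(r,e,N)$ there are therefore at most $(1+(p+1)N)^{2r}\le p^{4r}$ possible zero sets.

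There are at most $p^2$ triples $(r,e,N)$, so the proportion in question is at most $\max_rp^{5r}r^{-m/2}$. The hypothesis forces $\sqrt p\geq4$, and then $r/\log r\le\sqrt p/\log\sqrt p$ for $2\le r\le\sqrt p$. Hence $p^{5r}\le r^{10\sqrt p}$, and the maximum is at most $2^{10\sqrt p-m/2}$.
\end{proof}

\end{document}
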